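\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\K{\mathbb K}
\def\A{\mathbf A}
\def\P{\mathbf P}
\def\R{\mathbf R}
\def\V{\mathbf V}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\1{{\mathbf 1}}
\def\g{\mathfrak g}
\def\ghat{\hat{\mathfrak g}}
\def\o{\otimes}
\def\bt{\boxtimes}
\def\Gr{\mathrm{Gr}}
\def\Hs#1{H^{\frac\infty2+#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Regular representations and the Verlinde algebra]
{Modified regular representations at integral level,\\
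residue complexes and the Verlinde algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Styrkas computed the semi-infinite cohomology of the modified regular
representation of $\widehat{\mathfrak{sl}}_2$ at irrational level. They conjectured that at a
positive integral level $k$ a truncation of this vertex operator algebra has the Verlinde
algebra $\V_k$ as its zeroth cohomology. For every simple simply connected group $G$, we
extend their computation to all non-critical levels and show that no truncated vertex operator
algebra has the conjectured cohomology, unless $\V_k=\C$.

We then construct a differential graded vertex algebra which does the work of the truncation.
It is a Cousin complex on the loop group, and it contains the modified regular representation.
Its semi-infinite cohomology is $\V_k\o H_{-\bullet}(\Gr)\o H^\bullet(\g)$, where $\Gr$ is the
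affine Grassmannian. The zeroth cohomology is the Verlinde algebra for $SL(2,\C)$, and is the
Verlinde algebra modulo nilpotents in general. The top cohomology is $\V_k$ for every $G$, and
lies in degree $\dim G$, as in twisted equivariant K-theory.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

Let $G$ be a simple simply connected complex group with Lie algebra $\g$. The conjugation
invariant functions on $G$ form the complexified representation ring $\R$, and the
cohomology of $\g$ with coefficients in $\C[G]$ is $\R\o H^\bullet(\g)$. The affine counterpart
of $\C[G]$ is a vertex algebra $\D_k$, known as the modified regular representation or as the
algebra of chiral differential operators on $G$ \cite{AG,GMS,FS,Z1}. It carries commuting
actions of the affine algebra $\ghat$ at the levels $k$ and $\bar k=-k-2h^\vee$, so the
semi-infinite cohomology of the diagonal action is defined. For irrational $k$, Frenkel and
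Styrkas \cite{FS} in the case of $SL(2,\C)$, and Zhu \cite{Z1} in general, proved the
Peter-Weyl decomposition of $\D_k$. The reduction theorem of \cite{FS} then gives
\begin{equation}\label{eq:generic}
\Hs\bullet(\D_k)\cong \R\o H^\bullet(\g).
\end{equation}

At a positive integral level the natural replacement for $\R$ is its quotient, the Verlinde
algebra $\V_k$, with a basis indexed by the alcove $\P^+_k$. Frenkel and Styrkas conjectured
\cite[\S4.3]{FS} that $\D_k$ has a truncated version, with the Peter-Weyl sum restricted to
$\P_k^+$, whose zeroth semi-infinite cohomology is $\V_k$. They also restated the conjecture in
terms of the twisted K-theory ${}^{k+h^\vee}K_G^{\dim G}(G)$ of \cite{FHT}. Since then the
bimodule structure of $\D_k$ has been described at rational non-critical levels \cite{Z2} and at
the critical level \cite{FG}. To our knowledge the conjecture has remained open.

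Our first result is elementary. The isomorphism \eqref{eq:generic} holds for every
$k\ne-h^\vee$, so $\D_k$ itself does not see the Verlinde algebra. The same argument shows that
the zeroth cohomology of a truncated vertex operator algebra has no non-trivial idempotents.
Since $\V_k$ is semisimple, the conjecture is false for vertex operator algebras whenever
$\V_k\neq\C$.

Our main result is that the truncation exists as a differential graded (dg) vertex algebra. For
every $G$ and every integer $k\ge1$ we construct a dg vertex algebra $\A_k\supset\D_k$,
concentrated in non-positive degrees. It has a filtration by complexes of bimodules
$0=F_{-1}\subset F_0\subset F_1\subset\cdots$, and the only cohomology of $F_n/F_{n-1}$ is
\begin{equation}\label{eq:PW}
H^{-n}(F_n/F_{n-1})\cong\bigoplus_{\lambda\in\P_k^+}\ \bigoplus_{\ell(w)=n}
L_\lambda\o\bar\nabla_{w\cdot\lambda}.
\end{equation}
Here $L_\lambda$ is the integrable module of level $k$, the modules $\bar\nabla_\mu$ are dual
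Weyl modules of level $\bar k$, and $w$ runs over the elements of the affine Weyl group for which
$w\cdot\lambda$ is dominant. The term $n=0$ is the truncated Peter-Weyl sum. We prove that
\begin{equation}\label{eq:main}
\Hs\bullet(\A_k)\cong\V_k\o H_{-\bullet}(\Gr)\o H^\bullet(\g)
\end{equation}
as a graded $H^\bullet(\g)$-module, and that the inclusion $\D_k\subset\A_k$ induces on $\R$
exactly the quotient map onto the Verlinde algebra (Theorems \ref{thm:cohomology} and
\ref{thm:verlinde}). For $SL(2,\C)$ this gives the conjectured algebra isomorphism
$\Hs0(\A_k)\cong\V_k$. In higher rank the zeroth cohomology is the sum of $\V_k$ and a non-zero
nilpotent ideal, while $\Hs{\dim G}(\A_k)\cong\V_k$ for all $G$. The complex $\A_k$ is unbounded,
and it is acyclic for its own differential. We explain in Section \ref{sec:last} why the latter
cannot be avoided.

The algebra $\D_k$ consists of twisted delta functions on $G((t))$ supported on $G[[t]]$. We
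obtain $\A_k$ by allowing other supports, and the vertex operators come from the boundary map in
Grothendieck's residue complex. For arbitrary supports the Jacobi identity acquires an error
term. This term vanishes for reasons of dimension when the supports are intersections of opposite
semi-infinite orbits, and the geometry of zastava spaces shows that these supports suffice.

Several ideas come from earlier work. The homotopy behind \eqref{eq:generic} is familiar from
the $G/G$ models of topological field theory \cite{AGSYS}, where towers of states over each
integrable weight were also found for $SL(2,\C)$. The construction of chiral algebras from
dualizing sheaves on Grassmannians is due to Beilinson and Drinfeld \cite{BD}, see also
\cite[\S16]{Ga}. The fusion of cycles in semi-infinite orbits comes from \cite{MV,AK}. The
filtration \eqref{eq:PW} is modelled on Zhu's filtration of $\D_k$ in \cite{Z2}.

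The plan of the paper is the following. Section 1 treats the non-critical levels and the
obstruction to truncation. In Section 2 we construct $\A_k$. In Section 3 we determine its
bimodule structure and its semi-infinite cohomology. Section 4 contains comments on the
construction and lists the questions which we do not settle.

\section{Modified regular representations at non-critical levels.}

\subsection{The modified regular representation}
We normalize the invariant form on $\g$ by $(\theta,\theta)=2$, where $\theta$ is the highest
root. Let $\P\supset\P^+$ be the sets of weights and of dominant weights, and let $V_\mu$ be
the irreducible $G$-module with highest weight $\mu$. The functions
$\chi_\mu(g)=\operatorname{tr}(g^{-1},V_\mu)$ form a basis of $\R=\C[G]^G$. We put
$$\varkappa=k+h^\vee,\qquad \bar k=-\varkappa-h^\vee,\qquad \ghat_\pm=t^{\pm1}\g[t^{\pm1}].$$
A \emph{bimodule} is a smooth $\ghat\oplus\ghat$-module of levels $(k,\bar k)$. For $u\in\g$ we
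write $u_n$ and $\bar u_n$ for the two actions of $ut^n$.

Let $\D_k$ be the $\ghat$-module of level $k$ induced from $\C[G[[t]]]$, on which $\g[[t]]$ acts
by left translations. For $\phi\in\C[G]$, denote by $u\phi$ and $\bar u\phi$ its derivatives
under left and right translations.

\begin{prop}[\cite{AG,GMS}]\label{prop:cdo}
The space $\D_k$ is a vertex algebra, generated by the currents $u(z)$ and by commuting fields
$\phi(z)$, $\phi\in\C[G]$. The field $\phi(z)$ acts on $\C[G[[t]]]$ as multiplication by
$\phi(g(z))$, and $[u_n,\phi(z)]=z^n(u\phi)(z)$. The algebra $\D_k$ contains currents
$\bar u(z)$ of level $\bar k$, which commute with the currents $u(z)$ and satisfy
$[\bar u_n,\phi(z)]=z^n(\bar u\phi)(z)$.
\end{prop}

Loop rotation gives a non-negative grading of $\D_k$ with $\D_k[0]=\C[G]$. For $\varkappa\ne0$
the sum $\omega+\bar\omega$ of the two Sugawara vectors is a Virasoro element for this grading.
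This is proved in \cite{Z1} for irrational $k$. It follows for all $\varkappa\neq0$, since the
operators involved depend rationally on $k$, with no pole except at $\varkappa=0$.

\subsection{Semi-infinite cohomology}
Choose an orthonormal basis $\{u^i\}$ of $\g$, with $[u^i,u^j]=\sum f_{ijl}u^l$. Let $\Lambda$ be
the vertex superalgebra of ghosts, with
$$\{b^i_m,c^j_n\}=\delta_{ij}\delta_{m+n,0},\qquad b^i_n\1=c^i_{n+1}\1=0\quad(n\ge0).$$
The operators $b$ and $c$ have degrees $-1$ and $1$. The BRST complex of a bimodule $M$ is
$C(M)=M\o\Lambda$, with the differential
\begin{equation}\label{eq:d}
d=\sum c^i_{-n}(u^i_n+\bar u^i_n)-\frac12\sum f_{ijl}:c^i_{-m}c^j_{-n}b^l_{m+n}:
\end{equation}
(see \cite{FGZ}). If $(M,\partial)$ is a complex of bimodules, $C(M)$ denotes the total complex,
formed with direct sums. We write $\Hs\bullet(M)$ for the cohomology; in \cite{FS} it is denoted
$\Hs\bullet(\ghat,\C\mathbf k;M)$. The functor $C$ is exact and commutes with direct limits. It
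preserves quasi-isomorphisms of \emph{bounded} complexes.

A dg vertex algebra is a $\Z$-graded vertex superalgebra with an odd derivation of degree one and
square zero. If $M$ is such an algebra and the currents are given by cocycles of degree zero,
then $\Hs\bullet(M)$ is a vertex superalgebra.

\begin{thm}\label{thm:reduction}
Let $\varkappa\ne0$. Let $B=\bigoplus_{n\ge0}B[n]$ be a vertex operator algebra, possibly with
infinite-dimensional graded pieces. Assume that $B$ contains commuting currents of levels $k$ and
$\bar k$, and that its Virasoro element is $\omega+\bar\omega$. Then the translation operator
vanishes on $\Hs\bullet(B)$, and there is an isomorphism of commutative superalgebras
$$\Hs\bullet(B)\cong H^\bullet(\g;B[0]).$$
\end{thm}

\begin{proof}
Put $v^i=(u^i_{-1}-\bar u^i_{-1})\1$. Since $k-\bar k=2\varkappa$, formula \eqref{eq:d} gives
\begin{align*}
\{d,b^i_{-1}\}v^i&=(u^i_{-1}+\bar u^i_{-1})v^i-\sum_{j,l}f_{ijl}\,c^j_0b^l_{-1}v^i,\\
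dv^i&=2\varkappa\,c^i_{-1}\1-\sum_{j,l}f_{ijl}\,c^j_0v^l.
\end{align*}
In $d\sum_ib^i_{-1}v^i$ the terms containing $f_{ijl}$ cancel, by total antisymmetry. Hence
$$d\sum_ib^i_{-1}v^i=2\varkappa\Bigl(\omega+\bar\omega+\sum_ic^i_{-1}b^i_{-1}\1\Bigr).$$
The vector in parentheses is the Virasoro element of $C(B)$. Thus $L_0$ and $L_{-1}$ are homotopic
to zero, and the cohomology is that of the weight zero part $B[0]\o\bigwedge\g^*$. This part is
the Chevalley-Eilenberg complex, with its usual product.
\end{proof}

\begin{cor}
The isomorphism \eqref{eq:generic} holds for all $G$ and all $k\ne-h^\vee$. Likewise, the big cell
algebra $\hat{\mathbb F}_\varkappa$ of \cite{FS} has the cohomology computed there for every
$\varkappa\ne0$.
\end{cor}

Applied to the tensor product of the two vacuum modules, Theorem \ref{thm:reduction} makes
$\Hs\bullet(M)$ a module over $H^\bullet(\g)=(\bigwedge\g^*)^\g$ for every complex of bimodules
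$M$. An invariant form $x$ acts by the constant term of the field $x(c(z))$. This action is
natural in $M$.

\subsection{An obstruction to truncation}
From now on $k$ is a positive integer. Let
$\P_k^+=\{\lambda\in\P^+\mid(\lambda,\theta)\le k\}$. The Verlinde algebra $\V_k$ is a
commutative semisimple algebra of dimension $|\P_k^+|$, see \cite{Ku2}. This dimension is greater
than one except for $E_8$ at level $1$.

\begin{cor}\label{cor:nogo}
Let $B$ be as in Theorem \ref{thm:reduction}, and assume that $B[0]^{\g\oplus\g}=\C\1$. Then
$\Hs0(B)$ has no idempotents other than $0$ and $1$. In particular it is not isomorphic to
$\V_k$, unless $(\g,k)=(E_8,1)$.
\end{cor}

\begin{proof}
We have $\Hs0(B)=B[0]^\g$. The Lie algebra $\g\oplus\g$ acts on the commutative algebra $B[0]$ by
derivations, and derivations kill idempotents.
\end{proof}

The truncated algebra is not defined precisely in \cite{FS}. Corollary \ref{cor:nogo} applies to
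every vertex operator algebra $\bigoplus_{\lambda\in\P_k^+}M_\lambda\o\bar M_\lambda$ with
Virasoro element $\omega+\bar\omega$, in which $M_\lambda$ and $\bar M_\lambda$ have lowest
components $V_\lambda$ and $V_\lambda^*$. These modules may be irreducible, Weyl or dual Weyl.

\section{The residue complex of the loop group.}

\subsection{Residue complexes: review}
For a separated scheme $Y$ of finite type over $\C$, let $K_Y$ be its residue complex
\cite{H,C}. We use the following properties.
\begin{enumerate}
\item[(K1)] $K_Y$ is a bounded complex of injective quasi-coherent sheaves. The term $K_Y^{-n}$
is the direct sum of the injective hulls of the residue fields at the points whose closure has
dimension $n$. Its formation commutes with restriction to open subsets. If $Y$ is smooth of
dimension $n$, then $K_Y$ resolves $\Omega^n_Y[n]$.
\item[(K2)] A finite morphism $q:Y'\to Y$ has a trace $q_*K_{Y'}\to K_Y$, and traces are
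transitive. For a closed embedding the trace identifies $K_{Y'}$ with the annihilator of the ideal.
\item[(K3)] If $Y$ is projective and $\mathcal V$ is a vector bundle, then
$H^{-i}\Gamma(Y,K_Y\o\mathcal V)=H^i(Y,\mathcal V^*)^*$.
\item[(K4)] There are external products $K_Y\bt K_{Y'}\to K_{Y\times Y'}$. They are associative,
graded commutative, and compatible with open restrictions and traces.
\end{enumerate}
The maps in (K2) and (K4) are chain maps, and the compatibilities hold exactly. Indeed, all this
is standard in the derived category. Let $P$ be a bounded complex such that the sections of
$P^{-n}$ have supports of dimension at most $n$. By (K1) every morphism $P\to K_Y$ in the derived
category is represented by a chain map, and this map is unique because
$\Hom(P^{-n},K_Y^{-n-1})=0$.

Let $\mathcal Y$ be a union of such schemes under closed embeddings, and let $\mathcal F$ be a
flat quasi-coherent sheaf on $\mathcal Y$. We set
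$$\mathsf K(\mathcal Y,\mathcal F)=\varinjlim_{Y\subset\mathcal Y}\Gamma(Y,K_Y\o\mathcal F).$$
This complex is a direct sum of spaces $\mathsf K_y$ over the points $y$ of $\mathcal Y$. For a
locally closed subset $S$, the sum $\mathsf K_S=\bigoplus_{y\in S}\mathsf K_y$ is a subquotient
complex, namely the residue complex of the formal completion along $S$. We write
$\partial_{S\to S'}$ for the component $\mathsf K_S\to\mathsf K_{S'}$ of the differential.

If $\mathcal T$ is a union of local Artinian schemes, then
\begin{equation}\label{eq:disc}
\mathsf K(\mathcal Y\times\mathcal T,\mathcal F)=\mathsf K(\mathcal Y,\mathcal F)\o\mathsf K(\mathcal T),
\end{equation}
where $\mathsf K(\mathcal T)$ is the continuous dual of the algebra of functions, placed in degree
zero. For the formal disc with coordinate $z$ this is $z^{-1}\C[z^{-1}]dz$, and the trace is the
residue. Functoriality over the dual numbers shows that infinitesimal automorphisms of
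$(\mathcal Y,\mathcal F)$ act on $\mathsf K(\mathcal Y,\mathcal F)$. They commute with $\partial$
and preserve each $\mathsf K_y$.

\subsection{The Beilinson-Drinfeld Grassmannian}
Let $p:G((t))\to\Gr=G((t))/G[[t]]$ be the projection, which is locally trivial in the Zariski
topology. Let $e$ be the base point and $\mathcal L$ the ample generator of the Picard group.
Our basic object is the complex
$$\K=\mathsf K(\Gr,\E),\qquad \E=\mathcal L^{-k}\o p_*\mathcal O.$$
Left translations give a smooth action of $\ghat$ on $\K$ at level $k$. Right translations give
a commuting rational action of $G[[t]]$. Each $\K_y$ is a direct sum of copies of $\C[G[[t]]]$,
and so is an injective $G[[t]]$-module. Functions on $G((t))$ act on $\K$ by multiplication.
We fix a basis of the fiber of $\mathcal L$ at $e$, and let $\1\in\K_e$ be the constant function
$1$ on $G[[t]]$.

For a point $x=(x_1,\dots,x_r)$ with coordinates in a ring $R$ and with $x_r=0$, let
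$\mathcal O_x$ be the completion of $R[t]$ along $f=\prod(t-x_i)$. The quotients
$G(\mathcal O_x[f^{-1}])/G(\mathcal O_x)$ form an ind-projective scheme
$\Gr_r\to\mathbb A^{r-1}$, with $\Gr_1=\Gr$. It carries a line bundle $\mathcal L$ and a sheaf $\E$
defined as above. We need only $x=(z,0)$ and $x=(z,w,0)$. The following facts are standard
\cite{BD}, \cite[\S3]{Zh}.
\begin{enumerate}
\item[(G1)] Where the points $x_i$ fall into disjoint groups, $(\Gr_r,\E)$ is the product of the
corresponding pairs for these groups, each translated to the origin.
\item[(G2)] Over the formal neighborhood of a hyperplane $x_i=x_j$, the pair $(\Gr_r,\E)$ is
canonically the product of $(\Gr_{r-1},\E)$ and a formal disc. (The ring $\mathcal O_x$ does not
change when a point is repeated or moved by a nilpotent.)
\item[(G3)] The loops with poles only at $x_i$ define a closed embedding
$\mathbb A^{r-1}\times\Gr\to\Gr_r$. Restricting loops to the disc at $x_i$ maps the sheaf $\E$ of
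$\Gr$ to the restriction of the sheaf $\E$ of $\Gr_r$.
\item[(G4)] The central extension of $\g\o\mathcal O_x[f^{-1}]$, with the cocycle given by the sum
of residues, acts on $(\Gr_r,\E)$ along the fibers.
\end{enumerate}
These identifications are compatible with one another and with permutations of the points. We
denote by $U\subset\mathbb A^{r-1}$ the locus where the $x_i$ are distinct. Subsets of the base,
used as subscripts, stand for their preimages in $\Gr_r$.

\subsection{Semi-infinite orbits}
Let $N_\pm$ be opposite maximal unipotent subgroups. For $\alpha$ in the coroot lattice, let
$S_\alpha$ and $T_\alpha$ be the orbits of $t^\alpha\in\Gr$ under $N_+((t))$ and $N_-((t))$. These
are ind-affine spaces, and each of the two families partitions $\Gr$. A subscheme of finite type
meets only finitely many of them. We have
$\overline{S}_\alpha=\bigcup_{\alpha'\le\alpha}S_{\alpha'}$ and
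$\overline T_\beta=\bigcup_{\beta'\ge\beta}T_{\beta'}$, and $S_\alpha\cap T_\beta$ is non-empty
only for $\beta\le\alpha$ \cite{MV}. We need one further fact.

\begin{prop}[\cite{FM,BFGM}]\label{prop:zastava}
Let $\beta\le\alpha$ and $n=\hgt(\alpha-\beta)$. The variety $S_\alpha\cap T_\beta$ is affine of
pure dimension $n$. It is the reduced fiber of a morphism $M\to\mathbb A^n$, where $M$ is a smooth
variety of dimension $2n$.
\end{prop}

Here $M$ is the open zastava space of based maps $\mathbb P^1\to G/B$ of degree $\alpha-\beta$.
We filter $\Gr$ by the closed subsets
$$Z_n=\bigcup_{\hgt(\alpha-\beta)\le n}S_\alpha\cap T_\beta,\qquad n\ge0,$$
and put $Z_{-1}=\emptyset$. Then $\dim Z_n=n$, and $Z_n\setminus Z_{n-1}$ is the disconnected
union of the strata $S_\alpha\cap T_\beta$ of dimension $n$.

\begin{lem}\label{lem:fusion}
Let $Y_i\subset Z_{n_i}$ be closed subvarieties. The closure of
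$U\times Y_1\times\dots\times Y_r$ in $\Gr_r$ meets the fiber over the origin inside
$Z_{n_1+\dots+n_r}$.
\end{lem}

\begin{proof}
We may assume that $Y_i\subset\overline S_{\alpha_i}\cap\overline T_{\beta_i}$ with
$\hgt(\alpha_i-\beta_i)\le n_i$. Let $v_\nu\in V_\nu$ be a highest vector. A loop $g$ defines a
point of $\overline S_\alpha$ if and only if $t^{\langle\nu,\alpha\rangle}g^{-1}v_\nu$ is regular
for all $\nu\in\P^+$. The conditions
$$\prod_i(t-x_i)^{\langle\nu,\alpha_i\rangle}\,g^{-1}v_\nu\in V_\nu\o\mathcal O_x,\qquad\nu\in\P^+,$$
are closed on $\Gr_r$. They define $\prod\overline S_{\alpha_i}$ over $U$, and
$\overline S_{\sum\alpha_i}$ over the origin. The same argument with lowest vectors applies to the
sets $\overline T_{\beta_i}$.
\end{proof}

\begin{lem}\label{lem:pure}
Let $S=S_\alpha\cap T_\beta$ have dimension $n$. Then $\K_S$ has cohomology only in degree $-n$,
and this cohomology is an injective $G[[t]]$-module.
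\end{lem}

\begin{proof}
Let $\hat S$ be the completion of $\Gr$ along $S$. The torsor $p$ and the bundle $\mathcal L$ are
trivial on $S_\alpha$, and hence on $\hat S$, because $S$ is affine. So
$\K_S\cong\mathsf K(\hat S)\o\C[G[[t]]]$. It remains to show that the residue complex of $\hat S$
is exact outside degree $-n$, which is a local question on $S$.

Let $\hat M$ be the completion along $S$ of the variety $M$ of Proposition \ref{prop:zastava}. Its
residue complex computes the local cohomology of $\Omega^{2n}_M[2n]$ along $S$. This is
concentrated in degree $-n$, since $S$ has codimension $n$ and is cut out by $n$ equations.

Let $\hat P$ be the completion of $M\times\Gr$ along the diagonal copy of $S$. As $M$ is smooth and
$S$ is affine, the inclusion $S\to M$ extends to $\hat S$. Hence $\hat P$ is locally the product
of $\hat S$ and a formal polydisc. As $G((t))$ is formally smooth, a lift $S\to G((t))$ extends to
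a map $\gamma:\hat M\to G((t))$. The map $(m,y)\mapsto(m,\gamma(m)y)$ identifies $\hat P$ with
the product of $\hat M$ and the completion of $\Gr$ at $e$. By \eqref{eq:disc}, the residue
complexes of $\hat S$, $\hat P$ and $\hat M$ have cohomology in the same degrees.
\end{proof}

\begin{defn}
The complex $\A=\A_k$ is the subcomplex of $\K$ with the terms
$$\A^{-n}=\{a\in\K^{-n}_{Z_n}\mid\partial a\in\K_{Z_{n-1}}\}.$$
\end{defn}

Since $\K^{-n}_{Z_{n-1}}=0$, we have $\A^{-n}=H^{-n}(\K_{Z_n}/\K_{Z_{n-1}})$. Lemma
\ref{lem:pure} and induction on $n$ give the following.

\begin{cor}\label{cor:qis}
For every $n$, the inclusion $\A^{\ge-n}\subset\K_{Z_n}$ is a quasi-isomorphism of bounded
complexes of injective $G[[t]]$-modules. The unions of these complexes are $\A$ and $\K$.
\end{cor}

\subsection{Vertex algebra structure}
Let $a,b\in\K$ and $n\in\Z$. We regard $z^ndz$ as a cycle of degree $-1$ in the residue complex
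of $U=\{z\neq0\}$. By (G1) and (K4) we get an element $z^ndz\bt a\bt b$ of
$\mathsf K(\Gr_2,\E)_U$. By (G2) we have $\mathsf K(\Gr_2,\E)_0=\K\o z^{-1}\C[z^{-1}]dz$, and
we denote its trace to $\K$ by $\res$. Define
\begin{equation}\label{eq:product}
a_{(n)}b=\res\,\partial_{U\to0}(z^ndz\bt a\bt b),\qquad Y(a,z)b=\sum_na_{(n)}b\,z^{-n-1}.
\end{equation}

\begin{thm}\label{thm:vertex}
The products \eqref{eq:product} make $\A$ a dg vertex algebra with vacuum $\1$. The space $\K_e$
is a vertex subalgebra of $\A^0$. The complex $\K$ is a complex of $\K_e$-modules, and $\K_e$
preserves each summand $\K_y$.
\end{thm}

\begin{proof}
The products have degree zero. The map $\partial_{U\to0}$ is $\C[z]$-linear and takes values in a
torsion module, so $a_{(n)}b=0$ for $n\gg0$. The identity
$\partial_{0\to0}\partial_{U\to0}+\partial_{U\to0}\partial_{U\to U}=0$ gives the Leibniz rule for
$\partial$. By Lemma \ref{lem:fusion}, products of elements of $\K_{Z_m}$ and $\K_{Z_n}$ lie in
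$\K_{Z_{m+n}}$. Together with the Leibniz rule this shows that $\A$ is closed under the products.
If $a\in\K_e$, the closure of the support of $z^ndz\bt a\bt b$ lies in the constant family
$\mathbb A^1\times\operatorname{supp}b$ of (G3). Hence $a_{(n)}$ preserves each $\K_y$.

The elements $z^ndz\bt\1\bt b$ and $z^ndz\bt a\bt\1$ come from $\mathbb A^1\times\Gr$ under the
two maps of (G3). The first map respects the trivializations along $z=0$, so
$\1_{(n)}b=\delta_{n,-1}b$. The second is the identity on the reduced fiber over $z=0$, so
$a_{(n)}\1=\delta_{n,-1}a$ for $n\ge-1$.

It remains to prove the Jacobi identity in two cases: when $a,b,c\in\A$, and when $a,b\in\K_e$
and $c\in\K$. For $F\in\C[z^{\pm1},w^{\pm1},(z-w)^{-1}]$ it reads
\begin{multline}\label{eq:jacobi}
\Res_z\Res_w F\,Y(a,z)Y(b,w)c-(-1)^{|a||b|}\Res_w\Res_zF\,Y(b,w)Y(a,z)c\\
=\Res_w\Res_{z-w}F\,Y(Y(a,z-w)b,w)c,
\end{multline}
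where $F$ is expanded in the variable of the inner residue. Consider the element
$$s=F\,dz\,dw\bt a\bt b\bt c\in\mathsf K(\Gr_3,\E)_U.$$
The plane is the union of $U$, the origin, and three punctured lines $L$, given by $w=0$, $z=0$
and $z=w$. The component of $\partial^2s=0$ over the origin is
\begin{equation}\label{eq:square}
\sum_L\partial_{L\to0}\partial_{U\to L}s
=-\partial_{0\to0}\partial_{U\to0}s-\partial_{U\to0}\partial_{U\to U}s.
\end{equation}

The right side vanishes. Indeed, let $N=-|a|-|b|-|c|$. Then $\partial_{U\to0}s$ is supported at
points of dimension $N+1$ which lie over the origin and in the closure of the support of $s$. In
the first case this set is contained in $Z_N$ by Lemma \ref{lem:fusion}. In the second case it is
contained in the support of $c$. In both cases its dimension is at most $N$, so
$\partial_{U\to0}s=0$. The same argument applies to the terms of
$\partial_{U\to U}s=F\,dz\,dw\bt\partial(a\bt b\bt c)$.

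Now apply to the left side of \eqref{eq:square} the trace to $\K$ given by (G2). For each $L$ this
trace factors through the trace $\res_L$ from the formal neighborhood of $\overline L$ to
$\Gr_2$. Since $\res_L$ is a chain map, the term of $L$ becomes
$\res\,\partial_{U\to0}\res_L\partial_{U\to L}s$, where $\partial_{U\to0}$ now refers to $\Gr_2$.

Take for $L$ the line $w=0$, and expand $F=\sum_jF_j(z)w^j$. The map $\partial_{U\to L}$ is linear
over the functions regular along $L$, and its values are killed by powers of $w$. So we may
replace $F$ by a finite part of this expansion. Near $L$ we have the decomposition (G1) into $\Gr$
and $\Gr_2$, and (K4) gives
$$\res_L\partial_{U\to L}s=-\sum_jF_j(z)dz\bt a\bt b_{(j)}c.$$
Thus this line contributes the first term of \eqref{eq:jacobi} with a minus sign. For the other
two lines we write $dz\,dw=-dw\,dz=-dw\,d(z-w)$. The same computation gives the contributions
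$(-1)^{|a||b|}\Res_w\Res_zF\,Y(b,w)Y(a,z)c$ and $\Res_w\Res_{z-w}F\,Y(Y(a,z-w)b,w)c$. The three
contributions add up to zero, which is \eqref{eq:jacobi}.
\end{proof}

\subsection{The two affine actions}
The completion of $\Gr$ at $e$ is the formal group of $\ghat_-$. Therefore
$\K_e=\mathcal U(\ghat_-)\o\C[G[[t]]]$ is the induced $\ghat$-module $\D_k$.

\begin{prop}\label{prop:actions}
The identification $\K_e=\D_k$ is an isomorphism of vertex algebras. On $\K$ the currents $u(z)$
act by left translations, the fields $\phi(z)$ act as multiplication by $\phi(g(z))$, and the modes
$\bar u_n$ with $n\ge0$ act by right translations.
\end{prop}

\begin{proof}
In this paragraph $u_n$ denotes the action by left translations. By (G4) the element
$u\o(t-z)^{-1}$ acts on $\mathsf K(\Gr_2,\E)$ and commutes with $\partial$. Expanding it at $t=z$
and $t=0$ over $U$, and in powers of $z$ over the origin, we obtain
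$$(u_{-1}a)_{(n)}b-\sum_{j\ge0}a_{(n-j-1)}u_jb=\sum_{j\ge0}u_{-j-1}\,a_{(n+j)}b.$$
For $a=\1$ this gives $(u_{-1}\1)_{(n)}=u_n$.

Next, $dz\bt\phi\bt b$ is the product of $dz\bt\1\bt b$ and the function $\phi(g(z))$. This
function is defined on loops with no pole at $z$. Over the support of $b$ it becomes regular after
multiplication by a power of $z$, and its expansion along $z=0$ is the Laurent series of
$\phi(g(z))$. Hence $Y(\phi,z)$ is the multiplication by this series. The generating fields of
Proposition \ref{prop:cdo} thus act in the same way on $\K_e$ and on $\D_k$, so the two vertex
algebra structures agree.

Let $\pi$ be the action of $\g[t]$ by right translations, and put
$\epsilon(ut^n)=\pi(ut^n)-\bar u_n$ for $n\ge0$. Both terms have the same commutators with the
generating fields, so $\epsilon(ut^n)$ commutes with all of $\D_k$. In particular it commutes with
the modes $\bar u_m$, and therefore $\epsilon$ is a representation of $\g[t]$. It preserves each
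$\K_y$.

The coefficients of the series $\phi(g(z))$ generate the coordinate ring of the preimage in
$G((t))$ of any closed subscheme of finite type. Let $I$ be the ideal of polynomials in these
coefficients which vanish on the integral affine scheme $X=p^{-1}(\overline y)$. The annihilators
$\K_y^{(m)}$ of the powers $I^m$ exhaust $\K_y$. The first of them is a torsion-free
$\C[X]$-module of rank one, so its endomorphisms commute. Since $\g[t]=[\g[t],\g[t]]$, the
operators $\epsilon(ut^n)$ vanish on $\K_y^{(1)}$, and hence map $\K_y^{(m)}$ to $\K_y^{(m-1)}$.
Using $\g[t]=[\g[t],\g[t]]$ repeatedly, we see that they lower this filtration by any prescribed
amount. So $\epsilon=0$.
\end{proof}

In particular $\A$ and $\K$ are complexes of bimodules. Corollary \ref{cor:qis} and the passage to
the direct limit give
\begin{equation}\label{eq:AK}
\Hs\bullet(\A)\cong\Hs\bullet(\K).
\end{equation}

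\section{Bimodule structure and semi-infinite cohomology.}

\subsection{The Peter-Weyl filtration}
The affine Weyl group $\hat W$ is generated by the reflections in the hyperplanes
$(x,\alpha)=n\varkappa$, where $\alpha$ is a root and $n\in\Z$. Its fundamental alcove $\mathcal C$
consists of the strictly dominant $x$ with $(x,\theta)<\varkappa$. We write
$w\cdot\mu=w(\mu+\rho)-\rho$, and call two weights \emph{linked} if they lie in one orbit of this
action. For $\mu\in\P^+$, let $\ell(\mu)$ be the number of hyperplanes which strictly separate
$\mu+\rho$ from $\mathcal C$. We call $\mu$ \emph{singular} if $\mu+\rho$ lies on a hyperplane, and
\emph{regular} otherwise. A regular $\mu$ is uniquely of the form $w\cdot\lambda$ with
$\lambda\in\P_k^+$, and then $\ell(\mu)=\ell(w)$.

Let $\mathcal O_{\bar k}$ be the category of $\ghat$-modules of level $\bar k$ on which the action
of $\g[[t]]$ integrates to $G[[t]]$, see \cite{KL}. Denote by $\bar\Delta_\mu$, $\bar L_\mu$ and
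$\bar\nabla_\mu$ the Weyl, irreducible and dual Weyl modules with lowest component $V_\mu^*$. The
module $\bar\nabla_\mu$ is coinduced from $\g[t^{-1}]$. It has socle $\bar L_\mu$ and the same
composition factors as $\bar\Delta_\mu$. As a $G[[t]]$-module it is the injective hull of
$V_\mu^*$.

By the Kac-Kazhdan theorem \cite{KK}, if $\bar L_\nu$ occurs in the radical of $\bar\Delta_\mu$,
then $\nu+\rho$ is obtained from $\mu+\rho$ by a chain of reflections, each in a hyperplane
strictly separating the current point from $-\mathcal C$. Each step lowers the number of such
hyperplanes. Therefore
\begin{equation}\label{eq:linkage}
\nu\text{ is linked to }\mu,\qquad \ell(\nu)<\ell(\mu).
\end{equation}
Every object of $\mathcal O_{\bar k}$ is a union of modules of finite length, and splits
canonically into summands indexed by the linkage classes. For $M\in\mathcal O_{\bar k}$ we put
$$M(\mu)=\Hom_{G[[t]]}(V_\mu^*,M)=\Hom(\bar\Delta_\mu,M).$$
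Let $F_nM$ be the largest submodule whose composition factors $\bar L_\nu$ all satisfy
$\ell(\nu)\le n$. The next lemma is a version of Donkin's criterion for good filtrations
\cite[II.4]{J}, cf. \cite{Z2}.

\begin{lem}\label{lem:good}
If $M\in\mathcal O_{\bar k}$ is injective over $G[[t]]$, there are functorial isomorphisms
$$F_nM/F_{n-1}M\cong\bigoplus_{\ell(\mu)=n}M(\mu)\o\bar\nabla_\mu.$$
\end{lem}

\begin{proof}
By induction $F_{n-1}M$ is injective over $G[[t]]$. Hence so is $M'=M/F_{n-1}M$, and
$M'(\mu)=M(\mu)$ when $\ell(\mu)=n$. Frobenius reciprocity gives $\Ext^1(\bar\Delta_\nu,M')=0$ for
all $\nu$. Since $F_{n-1}M'=0$, it follows from \eqref{eq:linkage} that
$$\Hom(\bar L_\nu,M')=\Ext^1(\bar L_\nu,M')=0\qquad\text{for }\ell(\nu)<n.$$
For $\ell(\mu)=n$ we conclude that $M'(\mu)=\Hom(\bar L_\mu,M')=\Hom(\bar\nabla_\mu,M')$. The
evaluation map $\bigoplus_{\ell(\mu)=n}M'(\mu)\o\bar\nabla_\mu\to M'$ is injective on the socle,
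and hence injective. It splits over $G[[t]]$, so its cokernel $M''$ has $M''(\nu)=0$ for
$\ell(\nu)\le n$. Thus its image is $F_nM'$.
\end{proof}

We apply this lemma to the right action on the terms of $\K$ and $\A$, which is allowed by
Proposition \ref{prop:actions} and Corollary \ref{cor:qis}. By functoriality we obtain exhaustive
filtrations by complexes of bimodules.

\begin{thm}\label{thm:PW}
Let $M$ be $\K$ or $\A$. Then $F_nM/F_{n-1}M\cong\bigoplus_{\ell(\mu)=n}M(\mu)\o\bar\nabla_\mu$
as a complex of bimodules. If $\mu$ is singular, the complex $M(\mu)$ is acyclic. If
$\mu=w\cdot\lambda$ with $\lambda\in\P^+_k$, its only cohomology is the integrable module
$L_\lambda$ of level $k$, in degree $-\ell(w)$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:qis} the map $\A(\mu)\to\K(\mu)$ is a quasi-isomorphism. We have
$\K(\mu)=\mathsf K(\Gr,\mathcal L^{-k}\o\mathcal V_\mu)$, where $\mathcal V_\mu$ is the homogeneous
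bundle with fiber $V_\mu$. The ind-scheme $\Gr$ is the union of its reduced Schubert varieties $Y$
\cite{LS}. So (K3) gives
$$H^{-i}(\K(\mu))=\varinjlim_YH^i(Y,\mathcal L^k\o\mathcal V_\mu^*)^*.$$
By the affine Borel-Weil-Bott theorem of Kumar and Mathieu \cite[\S8.3]{Ku1}, this $\ghat$-module
is $L_\lambda$ if $\mu=w\cdot\lambda$ and $i=\ell(w)$, and is zero otherwise.
\end{proof}

This proves \eqref{eq:PW}. By \eqref{eq:linkage} we have $\bar\nabla_\lambda=\bar L_\lambda$ for
$\lambda\in\P_k^+$. Hence the cohomology of $F_0\A$ is
$\bigoplus_{\lambda\in\P_k^+}L_\lambda\o\bar L_\lambda$.

\subsection{Semi-infinite cohomology of $\A_k$}
For a complex $N$ of smooth $\ghat$-modules of level $k$, put
$$C_\mu(N)=C^\bullet\bigl(\g;\,C_\bullet(\ghat_-;N)\o V_\mu^*\bigr),$$
where the chains of $\ghat_-$ are placed in non-positive degrees. In $C(N\o\bar\nabla_\mu)$ the
monomials containing some $c^i_{-n}$ with $n>0$ span a subcomplex. Dividing by it, and applying
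the $\g[t^{-1}]$-linear projection $\bar\nabla_\mu\to V_\mu^*$, we obtain a chain map
$$\sigma:C(N\o\bar\nabla_\mu)\to C_\mu(N).$$
It is $H^\bullet(\g)$-linear, because in the constant term of $x(c(z))$ every monomial other than
those in the zero modes contains such a factor. We need a form of the semi-infinite Shapiro lemma.

\begin{lem}\label{lem:shapiro}
The map $\sigma$ is a quasi-isomorphism for $N=\K(\mu)$.
\end{lem}

\begin{proof}
First let $N$ be a single module which is integrable over $G[[t]]$. Filter both sides by the number
of factors $b$. These filtrations are increasing, exhaustive and bounded below. The graded pieces
of the source are the cochain complexes of $\g[[t]]$ with coefficients in
$N\o\bigwedge^j(\g((t))/\g[[t]])\o\bar\nabla_\mu$. Filter them further by the number of factors
$c_0$, which is finite. The map $\sigma$ becomes a sum of maps
$$C^\bullet(\ghat_+;N'\o\bar\nabla_\mu)\to N'\o V_\mu^*.$$
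Here $N'$ is a rational module over the pro-unipotent group $G_1=\ker(G[[t]]\to G)$. As a
$G_1$-module $\bar\nabla_\mu$ is $\C[G_1]\o V_\mu^*$, and the projection is the evaluation at the
identity. So these maps are quasi-isomorphisms.

Both functors are exact. Hence $\sigma$ is a quasi-isomorphism for every bounded complex with
$G[[t]]$-integrable cohomology, and for direct limits of such complexes. Now $\K(\mu)$ is the union
of the bounded complexes $\K(\mu)_Y$, where $Y$ runs over the $G[[t]]$-stable Schubert varieties.
By (K3), the cohomology of $\K(\mu)_Y$ is the direct limit of the rational $G[[t]]$-modules
$H^i(Y',\mathcal L^k\o\mathcal V_\mu^*)^*$ over the $G[[t]]$-stable thickenings $Y'$ of $Y$.
\end{proof}

\begin{thm}\label{thm:cohomology}
The $H^\bullet(\g)$-module $\Hs\bullet(\A_k)$ is free. It has a basis $\{e_\mu\}$ indexed by the
regular dominant weights, with $e_\mu$ of degree $-2\ell(\mu)$ and $e_\lambda=\chi_\lambda$ for
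$\lambda\in\P_k^+$. In particular \eqref{eq:main} holds. The vertex superalgebra
$\Hs\bullet(\A_k)$ is commutative.
\end{thm}

\begin{proof}
By \eqref{eq:AK} we may compute with $\K$. For a single module $N$, the complex $C_\mu(N)$ lies
in degrees at most $\dim\g$. Hence $C_\mu$ preserves quasi-isomorphisms of complexes which are
bounded above. By Lemma \ref{lem:shapiro} and Theorem \ref{thm:PW}, the cohomology
$\Hs\bullet(\K(\mu)\o\bar\nabla_\mu)$ vanishes for singular $\mu$. For $\mu=w\cdot\lambda$ it is
$$H^\bullet(\g)\o\bigl(H_\bullet(\ghat_-;L_\lambda)\o V_\mu^*\bigr)^\g,$$
shifted down by $\ell(w)$. By the Garland-Lepowsky theorem \cite{GL}, the $\g$-module
$H_j(\ghat_-;L_\lambda)$ is the sum of the modules $V_{w'\cdot\lambda}$ with $w'\cdot\lambda$
dominant and $\ell(w')=j$. So we get a free $H^\bullet(\g)$-module on one generator of degree
$-2\ell(\mu)$.

Suppose that $\Hs\bullet(F_{n-1}\K)$ is free on generators of degrees at least $-2n+2$. It then
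vanishes in degree $-2n+1$. The connecting map from $\Hs\bullet(F_n\K/F_{n-1}\K)$ is
$H^\bullet(\g)$-linear up to sign, and sends the generators to this degree. So it is zero.
Induction and passage to the limit give the required basis.

For $\lambda\in\P_k^+$, the function $\chi_\lambda\in\K_e$ is the invariant vector in
$V_\lambda\o V_\lambda^*$. Here $V_\lambda\subset\K(\lambda)^0$ is the fiber at $e$, and it maps
isomorphically onto the lowest component of $L_\lambda$. Thus $\sigma(\chi_\lambda)$ is a
generator. The elements $w$ of length $n$ with $w\cdot\lambda$ dominant index the Schubert cells of
dimension $n$ in $\Gr$, and \eqref{eq:main} follows.

Finally, the cohomology is finite-dimensional in each degree. So every class $a$ is killed by
$q(T)$, where $T$ is the translation operator and $q$ is a non-zero polynomial. Then
$q(\partial_z)Y(a,z)b=0$ for all $b$, and a Laurent series satisfying such an equation has no pole.
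\end{proof}

Thus $\Hs\bullet(\A_k)$ is a commutative superalgebra under the product $a_{(-1)}b$.

\subsection{The Verlinde algebra}
Recall that $\V_k=\R/I_k$. The ideal $I_k$ is spanned by the characters $\chi_\mu$ with $\mu$
singular, and by the elements $\chi_{w\cdot\lambda}-(-1)^{\ell(w)}\chi_\lambda$ with
$\lambda\in\P_k^+$ and $w\cdot\lambda$ dominant \cite[Ch.~4]{Ku2}. We grade the vector space $\R$
by linkage classes. The proof of the next lemma follows the usual computation with translation
functors \cite[II.7]{J}.

\begin{lem}\label{lem:ideal}
Let $I\subset\R$ be an ideal which is graded by linkage classes and contains $\chi_\mu$ for all
singular $\mu$. Then $I\supset I_k$.
\end{lem}

\begin{proof}
Extend the function $\xi(x)=\chi_{x-\rho}$ to all $x\in\P$ by antisymmetry under the finite Weyl
group $W$. Then $\xi(y)\in I$ whenever $y$ lies on a hyperplane. By the Weyl character formula, for
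each $\eta\in\P$ there is an element of $\R$ whose product with $\xi(y)$ is
$\sum_{\eta'\in W\eta}\xi(y+\eta')$ for all $y$.

Let $s$ be the reflection in a wall of $\mathcal C$. There is a point
$y\in\P\cap\overline{\mathcal C}$ with stabilizer $\{1,s\}$. For a wall through the origin take
$y=\rho-\omega_i$, where $\omega_i$ is the corresponding fundamental weight. For the remaining wall
take $y=\rho+\nu$, with $\nu\in\P^+$ and $(\nu,\theta)=k+1$. Such a $\nu$ exists because
$k+1\ge2$, and the numbers $(\omega_i,\theta)$ include either $1$ or both $2$ and $3$.

Let $x\in\P\cap\mathcal C$ and $w\in\hat W$, and put $\eta=x-y$. Since $\xi(wy)\in I$, we have
$$\sum_{\eta'\in W\eta}\xi\bigl(w(y+\eta')\bigr)\in I.$$
The points of $\hat Wx$ nearest to $y$ are exactly $x$ and $sx$. Indeed, any other point of the
orbit is strictly separated from $y$ by a hyperplane, and its reflection is nearer to $y$. Hence
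$y+W\eta$ meets $\hat Wx$ in $\{x,sx\}$. As $I$ is graded, $\xi(wx)+\xi(wsx)\in I$. Induction on
the length gives $\xi(wx)-(-1)^{\ell(w)}\xi(x)\in I$.
\end{proof}

\begin{thm}\label{thm:verlinde}
Let $k$ be a positive integer. The algebra homomorphism
$$\R\o H^\bullet(\g)=\Hs\bullet(\D_k)\to\Hs\bullet(\A_k)$$
has kernel $I_k\o H^\bullet(\g)$. Moreover:
\begin{enumerate}
\item For $G=SL(2,\C)$ it induces an isomorphism of algebras $\V_k\cong\Hs0(\A_k)$.
\item For every $G$, the algebra $\Hs0(\A_k)$ is the direct sum of the subalgebra $\V_k$ and its
nilradical. The nilradical is the degree zero part of $H^{>0}(\g)\cdot\Hs\bullet(\A_k)$.
\item For every $G$, the cohomology vanishes above degree $\dim G$, and there are isomorphisms of
$\R$-modules
$$\Hs{\dim G}(\A_k)\cong\V_k\cong{}^{k+h^\vee}K_{G_c}^{\dim G}(G_c)\o\C,$$
where $G_c$ is the compact form of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
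Let $I$ be the kernel of $\R\to\Hs0(\A)=\Hs0(\K)$. It is an ideal. The right action splits $\K$
into complexes of bimodules indexed by the linkage classes. The function $\chi_\mu$ lies in the
image of $\K(\mu)\o\bar\Delta_\mu$, and hence in the summand of $\mu$. So $I$ is graded. By the
proof of Theorem \ref{thm:cohomology}, the singular summands have no semi-infinite cohomology.
Lemma \ref{lem:ideal} now gives $I\supset I_k$. The characters $\chi_\lambda$ with
$\lambda\in\P_k^+$ form a basis of $\R/I_k$, and they are part of a basis of $\Hs\bullet(\A)$ over
$H^\bullet(\g)$. This determines the kernel.

In degree zero, Theorem \ref{thm:cohomology} gives
$$\Hs0(\A)=\V_k\oplus\bigoplus_{\ell(\mu)>0}H^{2\ell(\mu)}(\g)\,e_\mu,$$
where the sum is over regular $\mu$. The second summand is the degree zero part of the nilpotent
ideal generated by $H^{>0}(\g)$. Since $\V_k$ is reduced, this proves (2). For $SL(2,\C)$ the
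algebra $H^\bullet(\g)$ lies in degrees $0$ and $3$, which proves (1). In degree $\dim G$ only the
classes $H^{\dim G}(\g)\,\chi_\lambda$ occur, and there are no classes in higher degrees. The last
isomorphism in (3) is the theorem of Freed, Hopkins and Teleman \cite{FHT}.
\end{proof}

\section{Comments and open questions.}\label{sec:last}

\subsection{Acyclicity}
The complex $(\A,\partial)$ is acyclic. To see this, let $Y\cong\mathbb P^1$ be the closure of
$S_0\cap T_{-\alpha}$ for a simple coroot $\alpha$. The scheme $p^{-1}(Y)$ is affine, so
$H^1(Y,\Omega_Y^1\o\E)=0$. Hence $\1=\partial a$ for some $a\in\A^{-1}$, and a vertex algebra with
zero vacuum is zero. There is no conflict with Theorem \ref{thm:cohomology}, because $\A$ and
$\Lambda$ are both unbounded. The filtration of Theorem \ref{thm:PW} is what controls the
semi-infinite cohomology.

Acyclicity is forced on any dg vertex algebra containing $\D_k$ as a subalgebra of cocycles, if
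the left action on its cohomology is to be integrable. For a vector $u\in\g$ of weight $\theta$,
the class of $(u_{-1})^{k+1}\1$ must then vanish. Applying $(\phi_{(0)})^{k+1}$ we find that the
class of $(u\phi)^{k+1}$ vanishes for every $\phi\in\C[G]$. These functions generate the unit
ideal.

\subsection{Higher rank and the critical level}
If the rank is at least two, then $H^{2j}(\g)\neq0$ for some $j>0$, and the nilradical in Theorem
\ref{thm:verlinde}(2) is non-zero. So in higher rank we obtain the Verlinde algebra as the reduced
zeroth cohomology and as the top cohomology, but not as the whole of $\Hs0(\A_k)$. We do not know
whether a natural modification of $\A_k$ removes the extra classes. We also do not claim that
\eqref{eq:main} respects the Pontryagin product on $H_\bullet(\Gr)$. The homotopy of Theorem
\ref{thm:reduction} requires $\varkappa\ne0$, and we have not treated the critical level.

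\subsection{The projective counterpart}
The conjecture of \cite{FS} has a second half, which relates a truncation of the big cell algebra
$\hat{\mathbb F}_\varkappa$ to the projective Verlinde algebra of \cite{La1}. That algebra is the
socle of the Grothendieck algebra of the small quantum group. Its square is one-dimensional
\cite[\S5]{La2}, so it has no unit when its dimension exceeds one. The zeroth cohomology of a
vertex algebra always has a unit. This half of the conjecture therefore needs a different
formulation, which we leave open.

\end{document}
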